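\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem*{theoremA}{Theorem A}
 \newtheorem*{theoremB}{Theorem B}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Embedded flat fronts]{Embedded flat fronts in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53A35, 57R45}
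\begin{document}
\begin{abstract}
We determine the isotopy types of complete flat fronts in hyperbolic
3-space which have no self-intersections. Their closures are exactly the
boundaries of handlebodies, of any genus and knotted in any way, and
each type occurs with cuspidal edges as the only singularities.
Our examples include a torus with four ends, and fronts with $n$ ends
whose genus is of order $n\log n$.
\end{abstract}
\maketitle

\section*{Introduction}
By a theorem of Volkov--Vladimirova \cite{VV} and Sasaki \cite{Sa},
horospheres and hyperbolic cylinders exhaust the complete flat surfaces
of hyperbolic $3$-space $H^3$. Starting from the representation formula
of G\'alvez, Mart\'\i{}nez and Mil\'an \cite{GMM}, Kokubu, Umehara and
Yamada \cite{KUY} obtained a much larger class by admitting
singularities. They proved an Osserman-type inequality for this class,
in which equality means that each end is embedded, and asked whether a
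torus can have just four embedded ends. With Rossman \cite{KRUY}, they
found examples of genus $k$ with $4k+1$ embedded ends, and asked whether
$2k+2$ ends are possible.

These results concern the ends only. In this paper, we ask which flat
surfaces are embedded as a whole. If the singularities are isolated
points of $H^3$, as in \cite{GMi}, then a complete embedded flat surface
is convex \cite{CMM}, and so has genus zero. If singular curves are
allowed, there is a non-convex example, the rotational `snowman' of
\cite{KUY}. We know of no embedded example of positive genus in the
literature.

Let $M^2$ be a connected oriented surface. A map $f\colon M^2\to H^3$ is
a {\it front\/} if it lifts to a Legendrian immersion into the unit
tangent bundle $T_1H^3$. It is {\it flat\/} if, near each point, one of
its parallel surfaces is a flat immersion. It is {\it complete\/} if its
singular set is compact and all divergent paths have infinite length.
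For a complete flat front, $M^2$ is a compact Riemann surface
$\overline M^2$ with finitely many points $p_1,\dots,p_n$ removed,
called the {\it ends}. We say that $f$ is {\it embedded\/} if it is
injective. A singular point is a {\it cuspidal edge\/} if $f$ has the
form $(u,v)\mapsto(u,v^2,v^3)$ in suitable coordinates around it.
We regard $H^3$ as the open unit ball of $\R^3$.

\begin{theoremA}
An embedded complete flat front extends to a topological embedding of
$\overline M^2$ into the closed unit ball, and the compact region
bounded by its image is a handlebody.

Conversely, the boundary of any tame handlebody in $\R^3$ is ambient
isotopic to the closure of an embedded complete flat front all of whose
singular points are cuspidal edges.
\end{theoremA}

Nothing is assumed about the singular points or the ends in the first
assertion. For instance, the boundary of a knotted solid torus occurs,
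while the boundary of a ball with a knotted tunnel does not. This should
be compared with properly embedded minimal surfaces in $\R^3$, whose
isotopy types are determined by their genus and their ends \cite{FM}.

Our second result concerns the number of ends.

\begin{theoremB}
There are embedded complete flat fronts, all of whose singular points
are cuspidal edges, of the following types{\rm:}
\begin{enumerate}[\rm (i)]
\item genus $k$ with $2k+2$ ends, for every $k\ge1${\rm;}
\item genus $\frac n4(\log_2n-3)+1$ with $n$ ends, for every power of
two $n\ge8$.
\end{enumerate}
\end{theoremB}

Part (i) answers both questions above by globally embedded examples.
By (ii), the genus of an embedded front admits no linear bound in terms
of $n$. It is at most quadratic in $n$ (Remark~\ref{rem:upper}); we do
not determine the exact order of growth.

The handlebody comes from Morse theory, since no height function has a
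non-degenerate extremum on a cuspidal edge (Section~\ref{sec:handle}).
The examples come from joining tangent flat surfaces by small necks
(Section~\ref{sec:necks}). Pacard and Pimentel \cite{PP} joined tangent
horospheres in this way to produce surfaces of mean curvature one, and
Traizet \cite{Tr} did so by opening nodes. We take this idea from them.
Our necks are singular, so that their embeddedness needs a separate
argument. Moreover, horospheres can only give a genus linear in $n$.
For (ii) we use hyperbolic cylinders which collapse to a common
geodesic, with a hypercube as the graph of their contacts
(Section~\ref{sec:example}).

\section{Local description of flat fronts}\label{sec:local}
In this section we use the half-space model $H^3=\C\times\R_+$.
A unit vector is specified by the endpoints $x,y$ of its geodesic, which
runs from $y$ to $x$, and by its signed distance $T$ from the top of the
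geodesic. Its base point is
\begin{equation}\label{eq:point}
 \left(\frac{x+y}2+\frac{x-y}2\tanh T,\ \frac{|x-y|}{2\cosh T}\right),
\end{equation}
and the contact form of $T_1H^3$ is
\[
 \eta=dT+\Re\frac{dx+dy}{x-y}.
\]
Indeed, this is read off from \eqref{eq:point} at $T=0$, and $\eta$ is
invariant under the geodesic flow. The representation formula
\cite[Theorems 2.9 and 2.11]{KUY} says the following:
{\it flat fronts are exactly the projections of the maps
$M^2\to T_1H^3$ which annihilate $\eta$ and for which
$(x,y)=(G,G_*)$ is a holomorphic immersion.}
Here $G$ and $G_*$ are the hyperbolic Gauss maps.

We also recall from \cite{KUY} that $f=EE^*$ in the hyperboloid model,
where $E$ is holomorphic and $E^{-1}dE$ is off-diagonal, with entries
$\omega=\hat\omega\,dz$ and $\theta=\hat\theta\,dz$ having no common
zeros. With $\nu$ the unit normal, this gives
\begin{gather}
 ds^2=|\omega+\bar\theta|^2,\qquad
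 |\theta/\omega|=e^{-2T}|dG_*/dG|,\label{eq:forms}\\
 2f_{z\bar z}=(|\hat\theta|^2+|\hat\omega|^2)f
              +(|\hat\theta|^2-|\hat\omega|^2)\nu.\label{eq:laplace}
\end{gather}
Thus the singular set is $\{|\theta|=|\omega|\}$, and $df$ has rank one
on it. A singular point of a front is {\it non-degenerate\/} if the
signed area density has non-zero differential there. Such a point is a
cuspidal edge if and only if $\ker df$ is transversal to the singular
curve \cite[Proposition 1.3]{KRSUY}.

We shall use two kinds of charts $(w,P,h)\in\C\times\C\times\R$ on
$T_1H^3$. In both, $(w,P)$ are holomorphic coordinates on the space of
geodesics, and the equation $\eta=0$ becomes
\begin{equation}\label{eq:legendre}
 dh=\Re(P\,dw).
\end{equation}

\subsection*{Horoballs}
Set $w=x$, $P=2/(y-x)$ and $h=T-\log|x-y|$. This chart extends to
$y=\infty$. We have $\eta=dh-\Re(P\,dw)$, and the base point is
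\begin{equation}\label{eq:horo}
 \left(w+\frac{2\bar P}{|P|^2+4e^{2h}},\
       \frac{4e^h}{|P|^2+4e^{2h}}\right)
\end{equation}
(cf.\ \cite[Section 2]{CMM}). The set $\{P=0,\,h=0\}$ consists of the
outer normals of the horoball $\C\times[1,\infty)$. We transport this
chart to any other horoball by an orientation preserving isometry.

\subsection*{Thin tubes}
For small $r>0$, bounded $P$ and $w\in\C/2\pi i\Z$, set
\begin{gather*}
 u=w+P/2,\qquad R=1+h+\Re(P^2)/4,\qquad \tanh\lambda=-rP,\\
 x=e^{u+\lambda},\qquad y=-e^{u-\lambda},\qquad T=rR-\Re\lambda.
\end{gather*}
Then $\eta=r(dR-\Re(P\,du))=r(dh-\Re(P\,dw))$. The set $\{P=0,\,h=0\}$
consists of the outer normals of the tube of radius $r$ about the
vertical axis. Write the points of $H^3$ as $(r\zeta e^s,e^s)$, where
$(s,\zeta)\in\R\times\C$. By \eqref{eq:point}, the base point is
\begin{equation}\label{eq:tube}
 s=\Re u+\log\frac{|\cosh\lambda|}{\cosh T},\qquad
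 \zeta=e^{i\Im u}\,\frac{\sinh(rR+i\Im\lambda)}{r|\cosh\lambda|}.
\end{equation}
This extends smoothly to $r=0$, where it becomes
\begin{equation}\label{eq:tube0}
 s=\Re u,\qquad \zeta=e^{i\Im u}(R-i\Im P).
\end{equation}
The metric is $ds^2+r^2|d\zeta+\zeta\,ds|^2$, and our unit vector is the
$T$-derivative of \eqref{eq:tube}. Hence the plane orthogonal to it also
extends smoothly to $r=0$, with limit
$\Re(e^{-i\Im u}d\zeta)=\Re P\,ds$.

For $A,B\in\C$, we transport the tube and its chart by the isometry
\[
 g_{A,B}(z)=\frac{z+rB}{1+rAz}=z+r(B-Az^2)+O(r^2).
\]
Its action on $(s,\zeta)$ and on $(u,P,R)$ extends smoothly to $r=0$,
where it is
\begin{equation}\label{eq:action}
 \zeta\mapsto\zeta+\bar Ae^s+Be^{-s},\qquad
 (u,P,R)\mapsto\bigl(u,\,P+F'(u),\,R+\Re F(u)\bigr),
\end{equation}
with $F(u)=Ae^u+Be^{-u}$. So the limit tube is
$\{|\zeta-\bar Ae^s-Be^{-s}|\le1\}\subset\R\times\C$. Note that
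\begin{equation}\label{eq:min}
 \min_s|\bar Ae^s+Be^{-s}|^2=2|AB|+2\Re(AB)\qquad(AB\ne0).
\end{equation}

\begin{definition}\label{def:packing}
A {\it packing\/} is a finite family $\{K_i\}$ of one of two kinds:
\begin{enumerate}
\item[(H)] horoballs with disjoint interiors;
\item[(T)] limit tubes with parameters $(A_i,B_i)$ such that, for
$i\ne j$, the number $\mu=(A_i-A_j)(B_i-B_j)$ satisfies $\mu=1$ or
$|\mu|+\Re\mu>2$.
\end{enumerate}
Its {\it contact graph\/} has the bodies $K_i$ as vertices, and their
points of tangency as edges.
\end{definition}

By \eqref{eq:min}, two tubes touch at one point if $\mu=1$, and are
disjoint otherwise. Case (H) involves no parameter $r$, and every
statement made for $r=0$ will include this case.

Near a contact of $K_i$ and $K_j$, let $(w,P,h)$ be the coordinates of a
unit vector in the chart of $K_i$, and $(w',P',h')$ those of the
opposite vector in the chart of $K_j$. We translate $w$ and $w'$ so that
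they vanish at the contact. In case (H) we may also rotate $w'$, keeping
$P'dw'$ fixed. We write $O_3$ for real analytic terms of order at least
three, where $h$ is counted as of order two.

\begin{lemma}\label{lem:contact}
Near the contact, $(w,w',h)$ are coordinates. There is a holomorphic
function $S(w,w')$, depending smoothly on $r$, such that
\begin{equation}\label{eq:S}
 P=S_w,\qquad P'=S_{w'},\qquad h+h'=\Re S.
\end{equation}
For $r=0$ we have $S=2ww'+O_3$, and in suitable analytic coordinates
$(X,Z)\in\C\times\R$ the base point is
\begin{equation}\label{eq:XZ}
 X=w+\bar w'+O_3,\qquad
 Z=\tfrac12(|w|^2-|w'|^2)+\Re(ww')-h+O_3.
\end{equation}
\end{lemma}
\begin{proof}
Reversing the vector changes the sign of $\eta$. Hence
$d(h+h')=\Re(P\,dw+P'dw')$, and we take a primitive $S$ of
$P\,dw+P'dw'$. It remains to compute for $r=0$.

(H) We may assume that $K_i=\C\times[1,\infty)$ and that $K_j$ is its
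image under $z\mapsto1/z$. Then $w=x$, $w'=1/y$ and $S=-2\log(1-ww')$.
Let $X$ be the horizontal coordinate, and let $Z$ be the height plus
$|X|^2/2-1$. Now \eqref{eq:XZ} follows from \eqref{eq:horo}.

(T) Reversal is the map $(u,P,R)\mapsto(u+\pi i,-P,-R)$. Let
$e^{u_0}=B_j-B_i$ and $v=u-u_0$. By \eqref{eq:action},
\[
 P+P'=2\sinh v,\quad R+R'=2\cosh v,\quad w=v-P/2,\quad w'=v-P'/2.
\]
So $v=w+w'+O_3$, $P=2w'+O_3$, $P'=2w+O_3$, and
$S=2\cosh v-2-(P^2+P'^2)/4=2ww'+O_3$. By \eqref{eq:tube0}, the functions
$\Re v$ and $\tilde\zeta=e^{i\Im v}(R-i\Im P)$ are coordinates of the
base point. Expanding $X=\Re v+i\Im\tilde\zeta$ and
$Z=1-\Re\tilde\zeta+(\Re v)^2/2$, we get \eqref{eq:XZ}.
\end{proof}

A small perturbation of a cuspidal edge can have double points.
This does not happen if the tangent planes converge as well:

\begin{lemma}\label{lem:stable}
Let $f$ be an injective front on a compact surface, whose singular
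points are interior cuspidal edges. Let $f_k$ be maps, each tangent to a
smooth field of planes along it, which converge smoothly to $f$ together
with these fields. Then for large $k$, $f_k$ is an injective front,
whose singular set consists of cuspidal edges and is isotopic to that of
$f$.
\end{lemma}
\begin{proof}
By compactness, it suffices to work near a singular point, where
$f=(u,v^2,v^3)$. Using the first component of $f_k$ as a coordinate, we
write $f_k=(u,y,z)$. Then $z_v=my_v$, where $m$ is the slope of the
given plane in the slice $\{u=\text{const}\}$. Since $y\to v^2$ and
$m\to3v/2$, we have $y_{vv}>0$ and $m_v>0$. So $f_k$ is a front, and its
singular set $\{y_v=0\}$ is a curve of cuspidal edges. If $v_1<v_2$ and
$y(u,v_1)=y(u,v_2)=y_0$, then
\[
 z(u,v_2)-z(u,v_1)=\int_{v_1}^{v_2}m_v\,(y_0-y)\,dv>0.\qedhere
\]
\end{proof}

\section{Embedded flat fronts as boundaries of handlebodies}
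\label{sec:handle}
Let $f\colon\overline M^2\setminus\{p_1,\dots,p_n\}\to H^3$ be an
embedded complete flat front. Every embedded complete end is regular,
that is, $G$ and $G_*$ extend holomorphically to it
\cite[Appendix]{CMM}. They take the same value at $p_j$
\cite[Lemma 3.10]{KUY}, so $f$ extends continuously by $f(p_j)=G(p_j)$.
In particular $f$ is proper, and $f(M^2)$ divides $H^3$ into two
components.

We now use the Klein model. By the Gauss equation, $f$ is strictly
convex near each regular point.

\begin{lemma}\label{lem:side}
All but finitely many singular points are cuspidal edges. One component
of $H^3\setminus f(M^2)$ lies on the convex side of $f$ at every regular
point.
\end{lemma}
\begin{proof}
The singular set is compact and real analytic. Its degenerate points are
the zeros of $d(\theta/\omega)$ on it, and these are finite in number.
The other points which are not cuspidal edges are given by an analytic
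equation. If there were infinitely many, they would contain an arc
tangent to $\ker df$, and $f$ would be constant on this arc.

A plane transversal to a cuspidal edge cuts the surface in an ordinary
cusp. Both branches of the cusp bend away from the thin wedge between
them. Hence the convex side of both sheets is the complement of the
wedge. As $M^2$ minus a finite set is connected, the assertion follows.
\end{proof}

We denote by $W$ the closure in $\R^3$ of this component.

\begin{lemma}\label{lem:ends}
The points $q_j=f(p_j)$ are distinct. Let
$\ell_j(\xi)=\xi\cdot q_j$ for $\xi\in\R^3$. For $c<1$ close to $1$, the
set $W\cap\{\ell_j\ge c\}$ is a convex body, bounded by a plane disc and
the image of a disc around $p_j$.
\end{lemma}
\begin{proof}
Near $p_j$, the function $\ell_j\circ f$ has its maximum $1$ at $p_j$
only, and its critical points are non-degenerate extrema. Let $c$ be a
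regular value close to $1$, and $D$ the component of
$\{\ell_j\circ f\ge c\}$ containing $p_j$. Take a regular value
$c'\in(c,1)$. As there are no saddles, each component of
$D\cap\{\ell_j\circ f\le c'\}$ is a product annulus or a disc with one
extremum. A component which meets the level $c$ is an annulus, for
otherwise it would be all of $D$. Any two points of $D\setminus\{p_j\}$
lie in the same component when $c'$ is close to $1$. Hence $D$ contains
no critical points, and its level sets are circles. Their images are
simple plane curves of non-vanishing curvature. The discs which they
bound, together with $q_j$, form a body $V_j$. It is locally convex away
from $q_j$, and therefore convex.

Next, pass to the half-space model with $q_j=\infty$. We claim that $V_j$
contains the upper part of every vertical line. By
\cite[Proposition 3.12 and Lemma 3.15]{KUY}, after reversing $\nu$ if
necessary, both $1/G$ and $1/G-1/G_*$ have simple zeros at $p_j$. In the
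chart \eqref{eq:horo}, with $w=G$, this means
\[
 P=\kappa/w+O(w^{-2}),\qquad h=\kappa\log|w|+h_0+o(1),\qquad
 \kappa\ne-2,
\]
where $\kappa$ is real because $h$ is single-valued. The horizontal
component of $f$, divided by $w$, equals
\[
 1+\frac{2\,\overline{wP}}{|wP|^2+4|w|^2e^{2h}}.
\]
This has a non-zero limit unless $\kappa=-1$ and $2e^{h_0}=1$. In that
case $T\to0$ and $dG_*/dG\to-1$. By \eqref{eq:forms}, the harmonic
function $\log|\theta/\omega|$ would tend to $0$ at $p_j$, so singular
points would accumulate there. This contradicts completeness. Thus the
horizontal projection of a large circle $|w|=\text{const}$ winds around
any given point of $\C$. The projection of $V_j$ is convex, since
geodesics project to segments, and so it is all of $\C$. As $V_j$
contains the vertical ray above each of its points, the claim follows.

Suppose now that several ends have the same ideal point $q_j$. For $c$
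close to $1$, the plane $\{\ell_j=c\}$ meets $f(M^2)$ in disjoint convex
curves, one for each of these ends. By the claim, the curves are nested.
The annulus between the outermost two lies on the convex side of one and
on the concave side of the other, contrary to Lemma~\ref{lem:side}.
Hence the $q_j$ are distinct, and $W\cap\{\ell_j\ge c\}=V_j$.
\end{proof}

So $f$ embeds $\overline M^2$ into the closed ball. Its image is the
boundary of $W$, since the connected set
$\partial H^3\setminus\{q_1,\dots,q_n\}$ lies on the concave side. The
next proposition completes the proof of the first half of Theorem~A.

\begin{proposition}
The region $W$ is a handlebody.
\end{proposition}
\begin{proof}
Cutting off the tips of the bodies $V_j$ by planes, we get a compact
subanalytic set $W'$ homeomorphic to $W$. Give it a Whitney
stratification in which the singular points of $f$ other than cuspidal
edges are $0$-strata. Let $\ell$ be a generic linear function. Then
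$\ell$ is a Morse function on $W'$ in the sense of \cite[Part I]{GoM},
and $d(\ell\circ f)\ne0$ at those singular points which are $0$-strata.

When the level passes a critical point $q$, the sublevel set changes by
the local Morse data at $q$. This is the product of the tangential and
the normal data, and the normal data is, up to homotopy, a cone attached
along the lower half-link \cite[Part I, 3.7 and 3.11]{GoM}. There are
three cases.

(a) {\it $W'$ is convex near $q$.} The local Morse data is a pair of
convex sets. So either a $0$-cell is added or the homotopy type is
unchanged.

(b) {\it $q$ lies on a $1$-stratum of cuspidal edges.} The normal slice
is a disc with a thin wedge removed. If $\ell$ increases into the wedge,
the lower half-link is an interval, and the homotopy type is unchanged.
If $\ell$ decreases into the wedge, the lower half-link consists of two
intervals.

Consider the latter case. The function $\ell\circ f-\ell(q)$ is the
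product of a positive function and a linear function of $f$ in the
hyperboloid model. By \eqref{eq:laplace}, its Hessian at the critical
point has trace zero. The singular direction and $\ker df$ are
orthogonal for this Hessian, which is negative on $\ker df$. So $\ell$
has a minimum along the edge, and a $1$-cell is attached.
(This reflects the negativity of the singular curvature; see \cite{SUY}.)

(c) {\it $q$ is a singular point of $f$ and a $0$-stratum.} Near
$f^{-1}(q)$, the level curves of $\ell\circ f$ are smooth. On the one
through $f^{-1}(q)$, the function $|f-q|^2$ is analytic and non-constant.
So the image of this curve crosses the boundary of a small ball about
$q$ transversally in two points, and the same holds for nearby levels.
The lower half-link is therefore one of the two parts into which a
simple arc divides a disc. It is contractible, and the homotopy type is
unchanged.

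Thus $W'$ has the homotopy type of a graph, and $\pi_1(W')$ is free.
Being subanalytic, $W'$ is a tame $3$-manifold in $\R^3$. Its boundary
is connected, so it is irreducible by Alexander's theorem. A compact
orientable irreducible $3$-manifold with non-empty boundary and free
fundamental group is a handlebody \cite[Chapter 5]{He}.
\end{proof}

\section{Flat fronts with small necks}\label{sec:necks}
The purpose of this section is to prove the following:

\begin{theorem}\label{thm:glue}
Suppose that the contact graph of a packing is connected and bipartite,
with $n_0$ vertices and $n_1$ edges. Then there is an embedded complete
flat front of genus $n_1-n_0+1$ whose singular set consists of $n_1$
closed curves of cuspidal edges. In case {\rm(T)} it has $2n_0$ ends.
In case {\rm(H)} it has $n_0$ ends, and its closure is isotopic to the
boundary of a regular neighborhood of the closure of $\bigcup K_i$ in
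$\R^3$.
\end{theorem}

We first construct the Gauss maps, then solve the period problem, and
finally prove injectivity.

Let $\Sigma_i$ be the Riemann sphere obtained by completing the
$w$-domain of $K_i$. We add the point $o_i=\infty$ in case (H), and the
two points $o_i=-\infty$ and $+\infty$ in case (T). Fix a small
$\rho>0$. Let $\Omega_i$ be $\Sigma_i$ with the closed discs of radius
$\rho/2$ about the contacts removed. Our first unknowns are bounded
holomorphic functions $\varphi_i$ on $\Omega_i$ with $\varphi_i(o_i)=0$.
They define graphs $P=\varphi_i(w)$ in the charts of the $K_i$.

At each contact $e$, we take a number $\sigma_e\in\C$ and bounded
holomorphic functions $a,b$ on the disc of radius $\rho$, and define the
{\it neck}
\begin{equation}\label{eq:neck}
 N_e=\bigl\{(w,w')\,;\,|w|,|w'|<\rho,\
      (w-b(w'))(w'-a(w))=\sigma_e\bigr\}.
\end{equation}
By Lemma~\ref{lem:contact}, for $r=0$ the curves $\{P=0\}$ and
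$\{P'=0\}$ are graphs $w'=a_0(w)$ and $w=b_0(w')$, where $a_0$ and $b_0$
vanish at least to second order.

\begin{lemma}\label{lem:curve}
For small $\sigma=(\sigma_e)$ and $r$, one can choose all the
$\varphi_i,a,b$, holomorphically in $\sigma$ and continuously in $r$, so
that each neck agrees with the adjacent graphs over
$\{\rho/2<|w|<\rho\}$ and $\{\rho/2<|w'|<\rho\}$. For $r=0$, the
functions $\varphi_i$, $a-a_0$ and $b-b_0$ are $O(|\sigma|)$.
\end{lemma}
\begin{proof}
We use supremum norms. Let $(a,b,\sigma_e)$ be close to $(a_0,b_0,0)$.
Over $\{\rho/2<|w|<\rho\}$, the neck is the graph $w'=a+c$, where $c$ is
the small solution of
\[
 c=\frac{\sigma_e}{w-b(a+c)}.
\]
Here $b$ is evaluated well inside its domain, so $c$ depends
holomorphically on $(a,b,\sigma_e)$. We must solve
$\varphi_i=S_w(w,a+c)$ on this annulus, and the symmetric equation on
the other one.

For $\sigma=0$ and $r=0$, a solution is $\varphi_i=0$, $a=a_0$, $b=b_0$.
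The linearization there splits into one operator for each $i$. It sends
the variations $\dot\varphi_i$ and $\dot a$ (or $\dot b$) to the
functions $\dot\varphi_i-S_{ww'}\dot a$ on the annuli in $\Sigma_i$,
where $S_{ww'}\ne0$. It is injective by Liouville's theorem. By Cauchy's
formula, a bounded holomorphic function on one of the annuli is a sum of
two, one extending to the inside, and one extending to the outside and
vanishing at $o_i$. Hence the operator is also surjective, and the
implicit function theorem applies.
\end{proof}

Define $\tau_e$ by
\[
 4\pi i\,\tau_e=\oint_{|w|=3\rho/4}P\,dw=\oint_{|w'|=3\rho/4}P'dw'.
\]
The integrals agree because $P\,dw+P'dw'=dS$ and the two circles bound a
part of $N_e$. Since $S_w(w,a)$ is holomorphic in the disc, the formula
for $c$ gives $\tau_e=\sigma_e+O(|\sigma|^2)$ when $r=0$. So we may use
$\tau=(\tau_e)$ as parameters. For small $\e>0$, we take them {\it real},
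with
\[
 \e/2\le\tau_e\le2\e,\qquad\text{and set}\qquad
 \delta=\e\log(1/\e).
\]
Then the periods of $\varphi_i\,dw$ are imaginary. With a fixed base
point, we put
\[
 h_i=\delta+\Re\int\varphi_i\,dw.
\]
By the residue theorem, with $\kappa_i=2\sum_{e\ni i}\tau_e\ge0$, we have
\begin{equation}\label{eq:ends}
 h_i=\delta+O(\e)+
 \begin{cases}
  \kappa_i\log|w| &\text{near $\infty$ in case (H)},\\
  \kappa_i\max(\Re w,0) &\text{near $\pm\infty$ in case (T)}.
 \end{cases}
\end{equation}

Let $r=0$. Then $a(w)=O(|w|^2+\e)$ and $b(w')=O(|w'|^2+\e)$. For
$\sqrt\e/2<|w|<\rho$, the map $w'\mapsto a(w)+\sigma_e/(w-b(w'))$ is a
contraction of the disc $|w'|\le\min(10|w|,\rho/2)$. So $N_e$ contains a
graph over this annulus, on which $w'-a_0(w)=\tau_e/w+O(\e)$. Since
$P=(w'-a_0(w))(2+O(|w|))$ there, we get
\begin{equation}\label{eq:graph}
 w'=\tau_e/w+O(|w|^2),\qquad P=2\tau_e/w+O(\e).
\end{equation}
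There is a symmetric graph over $w'$. By \eqref{eq:neck},
$\max(|w|,|w'|)>\sqrt\e/2$ on $N_e$. Hence these two graphs cover $N_e$,
which is an annulus. For fixed $\e$, it remains an annulus for small $r$.

Using \eqref{eq:legendre}, we continue $h_i$ and $h_j$ to functions $h$
and $h'$ on $N_e$. Then $\Delta_e=h+h'-\Re S$ is a constant. In view of
\eqref{eq:S}, the period problem is to make all $\Delta_e$ vanish.

\begin{lemma}\label{lem:period}
If $\e$ is small, and $r\ge0$ is small depending on $\e$, then the
equations $\Delta_e=0$ have a solution $\tau$. For $r=0$, any solution
satisfies $\tau_e/\e\to1$ as $\e\to0$, and on the graph \eqref{eq:graph}
\begin{equation}\label{eq:h}
 h=2\tau_e\log\bigl(|w|/\sqrt\e\bigr)+O(\e).
\end{equation}
\end{lemma}
\begin{proof}
Let $r=0$. Integrating \eqref{eq:graph}, we get
$h=\delta+2\tau_e\log|w|+O(\e)$, and similarly for $h'$. We evaluate at
$w=\sqrt{\tau_e}$, where $w'=\sqrt{\tau_e}+O(\e)$ and $S=O(\e)$. This
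gives
\[
 \Delta_e=2(\e-\tau_e)\log(1/\e)+O(\e).
\]
So $\Delta_e>0$ on the face $\tau_e=\e/2$ of the cube of parameters, and
$\Delta_e<0$ on the face $\tau_e=2\e$. These inequalities persist for
small $r$, and the Poincar\'e--Miranda theorem provides a solution. For
$r=0$, a solution satisfies $\delta+\tau_e\log\e=O(\e)$, which implies
the remaining assertions.
\end{proof}

Fix a solution. Let $\overline M^2$ be the union of the $\Omega_i$ and
the necks, which has genus $n_1-n_0+1$, and let $M^2$ be the complement
of the points at infinity. Color the bodies black and white so that each
contact joins different colors. Take the unit vector $(w,\varphi_i,h_i)$
for a black body, and its opposite for a white one. Since $\Delta_e=0$,
these agree along the necks. We obtain a flat front $f\colon M^2\to H^3$
in case (H), and in case (T) for $r>0$. In case (T) with $r=0$, we
obtain a map $f$ into $\R\times\C$, tangent to a smooth field of planes.

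\begin{lemma}\label{lem:neck}
Let $r=0$. There is $\rho_0>0$ such that, for all small $\e$, the map $f$
is injective on $N_e\cap\{|w|,|w'|\le\rho_0\}$, and its singular set
there is one closed curve of cuspidal edges.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a large constant. First consider the part
$\Lambda\sqrt\e\le|w|\le\rho_0$ of the graph \eqref{eq:graph}. By
\eqref{eq:graph}, \eqref{eq:h} and Cauchy's estimate, the quantities
\[
 |w'/w|,\qquad |dw'/dw|,\qquad |h|/|w|^2,\qquad |dh|/|dw|
\]
are as small as we wish if $\Lambda$ is large and $\rho_0,\e$ are small.
Then \eqref{eq:XZ} gives
\[
 |X-w|\le|w|/4,\qquad |dX-dw|\le|dw|/4,\qquad Z>0.
\]
Two points of a round annulus can be joined in it by a path at most
$\pi/2$ times as long as their distance. Hence $X$ is an injective
immersion on this part. The same holds on the part
$\Lambda\sqrt\e\le|w'|\le\rho_0$ of the other graph. There $X$ is close
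to $\bar w'$, and $Z<0$ because $h=\Re S-h'$. So $f$ is an injective
immersion on the union of these two outer parts.

Next consider the central part $|w|,|w'|\le2\Lambda\sqrt\e$. After
dividing $w$ and $w'$ by $\sqrt\e$, it converges smoothly to the curve
$(e^{t+i\psi},e^{-t-i\psi})$ as $\e\to0$. By \eqref{eq:graph} and
\eqref{eq:h}, $h/\e$ converges smoothly to $2t+\text{const}$ along
subsequences. By \eqref{eq:XZ}, $(X/\sqrt\e,Z/\e)$ then converges to
\begin{equation}\label{eq:model}
 \bigl(2e^{i\psi}\cosh t,\ \sinh2t-2t+\text{const}\bigr),
\end{equation}
which is a rotational improper affine front (cf.\ \cite{Ma}). The slope
of the tangent plane over the $X$-plane is an analytic function of
$(w,w',h)$ vanishing at the origin, and our rescaling divides it by
$\sqrt\e$. So the tangent planes converge too. The map \eqref{eq:model}
is injective, and its singular set $\{t=0\}$ consists of cuspidal edges.
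Thus Lemma~\ref{lem:stable} applies to the central part.

Finally, $|X|\le(\Lambda+1)\sqrt\e$ outside the two outer parts, while
$|X|\ge\frac32\Lambda\sqrt\e$ outside the central part. Hence there are
no other double points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue} in case {\rm(H)}]
On a fixed neighborhood of $\infty\in\Sigma_i$, we have $h_i\ge0$ by
\eqref{eq:ends}. By \eqref{eq:horo}, $f$ has height at most $1$ there,
and its horizontal component differs from $w$ by $O(\e)$ in the $C^1$
norm. So this part of $f$ is a graph, and is complete.

As $\e\to0$, the maps $f$ converge uniformly in the closed ball to the
parametrizations of the spheres $\partial K_i$. The convergence is smooth
away from the contacts and the ends. Suppose that there are double points
for a sequence $\e\to0$. After passing to a subsequence, the two
preimages tend to the same contact, to the same end, or to the same
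ordinary point of some $\Sigma_i$. These are excluded by
Lemma~\ref{lem:neck}, by the previous paragraph, and by smooth
convergence, respectively. For the same reasons, the only singular points
are those of Lemma~\ref{lem:neck}.

In the proof of that lemma, $X$ is a local diffeomorphism except for one
fold curve. So near a contact the image consists of two graphs over the
exterior of a Jordan curve in the $X$-plane, meeting only over this
curve. Thus, up to isotopy, the spheres are joined by one unknotted tube
at each contact. This is the boundary of a regular neighborhood of the
union of the balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue} in case {\rm(T)}]
We begin with the ends, for $r>0$. The constants below are independent of
$\e$ and $r$. Choose $s_0$ so that the discs about the contacts lie in
$\{|\Re w|<s_0-1\}$. On $\{|\Re w|\ge s_0\}$, the quantities $P$, $dP$
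and $dR$ are $O(\e)$, and $1/2\le R\le2+|\Re w|$ by \eqref{eq:ends}. In
the coordinates \eqref{eq:tube} attached to the $i$-th tube,
\[
 \arg\zeta=\Im u+\arctan\bigl(\coth(rR)\tan\Im\lambda\bigr).
\]
Here $\coth(rR)$ is $O(1/r)$ and $\lambda$ is $O(r\e)$, together with
their differentials. So the differential of $w\mapsto s+i\arg\zeta$
differs from the identity by $O(\e)$. Hence $f$ embeds each of the two
half-cylinders $\{\pm\Re w\ge s_0\}$. Since $|s|\to\infty$ on them, $f$
is complete.

Let $\gamma_i(s)=g_{A_i,B_i}(0,e^s)$ be the axis of the $i$-th tube. Each
point of $M^2$ lies in the chart of some tube. By \eqref{eq:point}, its
image satisfies
\begin{equation}\label{eq:near}
 \dist\bigl(f,\gamma_i(t)\bigr)\le Cr(1+|t|),\qquad t=\Re u.
\end{equation}
For $i\ne j$, the isometry $g_{A_j,B_j}^{-1}g_{A_i,B_i}$ has the matrix
\[
 m=\begin{pmatrix}1-r^2A_iB_j&r(B_i-B_j)\\
   r(A_i-A_j)&1-r^2A_jB_i\end{pmatrix}.
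\]
Since $A_i\ne A_j$ and $B_i\ne B_j$, for large $|t|$ we have
\[
 \sinh\dist\bigl(\gamma_i(t),\gamma_j\bigr)
 =\frac{|m_{12}\bar m_{22}e^{-t}+m_{11}\bar m_{21}e^t|}{|\det m|}
 \ge cre^{|t|}
\]
with some $c>0$. If $4Cr\le1$, concavity gives
$\arsinh(cre^{|t|})\ge4Cr\arsinh(ce^{|t|}/4C)$. So there is
$s_1>2s_0+2$ such that
\begin{equation}\label{eq:far}
 \dist\bigl(\gamma_i(t),\gamma_j\bigr)>2Cr(1+|t|)
 \qquad(|t|\ge s_1,\ i\ne j).
\end{equation}
Suppose that two points have the same image, and that their parameters
$t,t'$ in \eqref{eq:near} satisfy $|t|\ge\max(|t'|,s_1)$. By
\eqref{eq:near} and \eqref{eq:far}, they belong to the same tube, and
$|t-t'|\le2Cr(1+|t|)$. For small $r$ they lie in the same half-cylinder,
and so they coincide.

It remains to treat the compact part $\{|\Re w|\le s_1+1\}$, including
the necks. For $r=0$ and $\e\to0$, it converges to the boundaries of the
limit tubes, which meet only at the contacts. As in case (H), we can
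therefore fix $\e$ so that, for every solution $\tau$ with $r=0$, this
part is injective and has just the $n_1$ curves of cuspidal edges as its
singular set. Now take solutions for a sequence $r\to0$. A subsequence
converges to a solution for $r=0$. The corresponding fronts and their
tangent planes converge smoothly in the coordinates $(s,\zeta)$, and
Lemma~\ref{lem:stable} completes the proof.
\end{proof}

\section{Examples and the classification}\label{sec:example}
In the half-space model, denote by $K(a,d)$ the horoball of Euclidean
diameter $d$ which rests on $a\in\C$. Two such balls are tangent if
$|a-a'|^2=dd'$, and disjoint if $|a-a'|^2>dd'$. The following two
examples prove Theorem~B.

\begin{example}[of genus $k$, with $2k+2$ ends]
Take the balls $K(a,1)$ with $a=j$ and $a=j+i$, where $j=0,\dots,k$.
The contact graph is a ladder, which is bipartite and has $2k+2$ vertices
and $3k+1$ edges. Theorem~\ref{thm:glue} gives an embedded complete flat
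front of genus $k$ with $2k+2$ ends. For $k=1$ the number of ends is the
least possible, since a complete flat front with at most three ends, all
embedded, has genus zero \cite[Lemma 4.3]{KUY}.
\end{example}

\begin{example}[of genus of order $n\log n$]
Let $d\ge2$ be an integer, and let $z$ be a complex number of large
modulus and of argument $1$. For each subset $I$ of $\{1,\dots,d\}$, set
\[
 A_I=\sum_{k\in I}z^k,\qquad B_I=\sum_{k\in I}z^{-k}.
\]
For $I\ne J$, let $k$ and $l$ be the largest and the smallest element of
their symmetric difference, and let $\mu=(A_I-A_J)(B_I-B_J)$. If $k=l$,
then $\mu=1$. If $k>l$, then $\mu=\pm z^{k-l}(1+O(1/|z|))$. Since
$|\cos(k-l)|<1$, we then have $|\mu|+\Re\mu>2$ for large $|z|$.

So these tubes form a packing, whose contact graph is the $d$-dimensional
cube. It is bipartite, with $2^d$ vertices and $d\,2^{d-1}$ edges.
Theorem~\ref{thm:glue} gives an embedded complete flat front with
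$n=2^{d+1}$ ends and genus
\[
 (d-2)2^{d-1}+1=\tfrac n4(\log_2n-3)+1.
\]
\end{example}

\begin{remark}\label{rem:upper}
In a packing of balls $K(a,d)$, the smallest ball touches at most six
others. So $n$ horoballs have at most $6n$ contacts, and the last example
is out of their reach for large $n$.

In the other direction, let $f$ be an embedded complete flat front other
than a horosphere. By Lemma~\ref{lem:ends} and its proof, $(G,G_*)$ takes
the value $(q_1,q_1)$ only at $p_1$, and is an immersion there. So it is
birational onto its image. The classical genus bound for curves on a
quadric, and the equality $\deg G+\deg G_*=n$ of
\cite[Theorem 3.13]{KUY}, show that the genus is at most
$(\deg G-1)(\deg G_*-1)\le(n-2)^2/4$.
\end{remark}

Finally, we realize all handlebodies.

\begin{proof}[Proof of the second half of Theorem~A]
A ball is realized by a horosphere. Any other tame handlebody is a
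regular neighborhood of a knot or of a connected trivalent spatial graph.
Draw a smooth diagram of it in $\C$ whose edges are straight near the
vertices and the crossings, and meet there at angles $2\pi/3$ and
$\pi/2$, respectively. Dilate the diagram by a large factor. We shall
place a chain of successively tangent balls $K(a,d)$ along each edge,
with $d\le1$ and with the ratio of consecutive diameters in $[1/2,2]$.

At a vertex, put one ball of diameter $1$, and begin the three chains
with balls of the same size. At a crossing, use balls of diameter $1$ on
the upper strand, two of which touch above the crossing point. On the
lower strand, use balls of diameter $1/8$. The two chains are disjoint,
because $|a-a'|^2\ge1/4>1/8=dd'$. Join these pieces along the remaining
arcs, each time by way of a long run of balls with a common diameter in
$[1/4,1/2]$. We can choose this diameter and the number of balls so that
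the chain closes up, and so that each edge (or the knot) carries an even
number of contacts.

Two nearby balls of a chain which are not consecutive satisfy
\[
 |a-a'|\ge(1-o(1))\frac{d+d'}{\sqrt2}>\sqrt{dd'},
\]
where $o(1)$ refers to the factor of dilation. Hence we have a packing
whose contact graph is a bipartite subdivision of the given graph. The
segments which join the Euclidean centers of tangent balls form a spatial
graph with the given diagram, since at a crossing the two strands have
heights $1/2$ and $1/16$. So a regular neighborhood of the union of the
balls is isotopic to the given handlebody.

The passage from the half-space to the ball is an orientation preserving
M\"obius transformation of $S^3$. It does not change the isotopy type of
a handlebody, whose complement is connected. Theorem~\ref{thm:glue} now
gives the required front.
\end{proof}

\end{document}
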